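\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Co}{\mathscr C}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Xs}{\mathscr X}
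\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Homotopy Operators on Convex Domains of Finite Multitype]{A Short Proof of the Sobolev and H\"older Estimates for $\overline\partial$ Homotopy Operators on Convex Domains of Finite Multitype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's theorem that a bounded smooth convex domain of finite type carries $\dbar$ homotopy operators which gain $1/m_q$ derivatives on $(0,q)$-forms in every Sobolev and H\"older--Zygmund space, together with the accompanying $L^p$ improvement. Here $m_q$ is the $q$-type. We build a weighted Koppelman kernel out of supporting half-spaces and estimate only its size. A Littlewood--Paley decomposition by dilations, which commutes with $\dbar$, then turns the resulting weighted $L^p$ bounds into estimates of every real order.
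\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem of Yao \cite[Theorem~1.1]{Yao}.

\begin{thm}\label{Thm::Main}
Let $\Omega\subset\C^n$ be a bounded smooth convex domain of finite type. Let $m_q$ be its $q$-type {\normalfont(Definition~\ref{Defn::Type})} and put $r_q:=(n-q+1)m_q+2q$. There exist linear operators $\Hc_q:\Ss'(\Omega;\wedge^{0,q})\to\Ss'(\Omega;\wedge^{0,q-1})$, $1\le q\le n$, with the following properties, where $\Hc_{n+1}:=0$.
\begin{enumerate}[(i)]
\item\label{Item::Homo} $f=\dbar\Hc_qf+\Hc_{q+1}\dbar f$ for every $f\in\Ss'(\Omega;\wedge^{0,q})$.
\item\label{Item::Sob} $\Hc_q:H^{s,p}(\Omega)\to H^{s+1/m_q,p}(\Omega)$ and $\Hc_q:\Co^s(\Omega)\to\Co^{s+1/m_q}(\Omega)$ are bounded for all $s\in\R$ and $1<p<\infty$.
\item\label{Item::Lp} $\Hc_q:H^{s,p}(\Omega)\to H^{s,pr_q/(r_q-p)}(\Omega)$ is bounded for all $s\in\R$ and $1<p<r_q$.
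\end{enumerate}
\end{thm}

The symbols $\Ss'(\Omega)$, $H^{s,p}(\Omega)$ and $\Co^s(\Omega)$ stand for the restrictions to $\Omega$ of the tempered distributions, the Bessel potential spaces and the H\"older--Zygmund spaces of $\C^n$. We usually omit the degree of the forms from the notation.

Theorem~\ref{Thm::Main} unifies several earlier results for $\dbar$-closed data, all based on the holomorphic support function of Diederich and Forn\ae ss \cite{DF}. With $m=m_1$, these are:
\begin{itemize}
\item the estimate $L^\infty\to C^{1/m}$ of Diederich, Fischer and Forn\ae ss \cite{DFF};
\item the $L^p$ estimates of Fischer \cite{Fischer};
\item the improvement of both in terms of $m_q$ and $r_q$, due to Hefer \cite{Hefer};
\item the estimate $C^k\to C^{k+1/m}$ of Alexandre \cite{Alexandre}.
\end{itemize}
Yao's proof starts from the same support function and from the estimates of its Leray map in minimal bases. The kernel is integrated over an exterior collar against the commutator of $\dbar$ with an extension operator. It is split into tangential and normal parts, and derivatives of all orders of both parts are estimated. The loss in the normal part is recovered through a Littlewood--Paley estimate for the tangential commutator. Negative $s$ is reached through anti-derivative operators that preserve supports.

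Our proof needs none of these ingredients, and it quotes no $\dbar$ estimate on convex domains. The operators, which differ from those in \cite{Yao}, are
\begin{equation}\label{Eqn::Intro}
\Hc_qf=\Gc_qf+\sum_{j=0}^\infty M_j\Tc_{q,j}(\Rc_qf)_j .
\end{equation}
They are obtained in three steps.

First, at each point of $\Omega$ we select $n$ linear functionals whose real parts are bounded above on $\Omega$ and which together detect every complex direction. A partition of unity assembles them into a rapidly decaying weight for the Koppelman formula. Schur's test shows that the resulting homotopy operator $\Tc_q$ gains the factor $\dist(\cdot,b\Omega)^{1/m_q}$ in $L^p$ spaces weighted by a high power of the boundary distance. The finite type condition enters only through Taylor's formula.

Second, the Bochner--Martinelli integral $\Gc_qf$ of an extension of $f$ satisfies the homotopy formula up to an error $\Rc_qf$ with harmonic coefficients. For such forms, all the norms in Theorem~\ref{Thm::Main} are weighted $L^p$ norms of derivatives.

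Third, averages of dilations split a harmonic form $u$ into pieces $u_j$. The piece $u_j$ is harmonic in a neighborhood of $\overline\Omega$ of width about $2^{-j}$ and is concentrated near $b\Omega$. We apply to it a rescaled copy $\Tc_{q,j}$ of $\Tc_q$, and then a radial mollifier $M_j$ at scale $2^{-j}$. The splitting and the mollifier commute with $\dbar$, and $M_ju_j=u_j$ by the mean value property, so the homotopy formula survives. All derivatives fall on the mollifier, and none on the kernel of $\Tc_q$.

\medskip
Several of the underlying ideas are known. Weighted Koppelman formulas are due to Berndtsson and Andersson \cite{BA}, and we use the formalism of \cite{Andersson}. The closest predecessor of the first step is the work of Cumenge \cite{Cumenge}, who avoided the support function by taking a weight built from the Bergman kernel; this relies on the kernel estimates of \cite{McNeal94}. Weighted $L^p$ estimates on lineally convex domains appear in \cite{CD}. Placing a convex domain inside a product of $n$ adapted half-planes is a familiar device in the study of invariant metrics \cite{Frankel,NP}. Lemmas~\ref{Lem::Radii} and \ref{Lem::Compare} are versions of the polydisc estimates of McNeal \cite{McNeal92,McNeal94} and Yu \cite{Yu}, and the count of exponents in Lemma~\ref{Lem::Model} is the one in \cite{Hefer,Yao}. The second step uses the commutator familiar from \cite{Gong,SY21,Yao}, although we need only that it vanishes in $\Omega$. The third step borrows Stein's function with vanishing moments \cite{Stein} and resembles Rychkov's one-sided decompositions \cite{Rychkov}. Solving $\dbar$ on shrinking neighborhoods and summing a series goes back at least to Dufresnoy \cite{Dufresnoy}. Our contribution is the elementary weight of the first step and the passage from its weighted $L^p$ bounds to all orders by \eqref{Eqn::Intro}.

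For finite type domains that are not convex, see \cite{Shi} for estimates in $\C^2$, and \cite{Du} for the failure of bounded solvability when $n\ge3$.

\medskip
Section~\ref{Section::Kernel} constructs $\Tc_q$ and states its weighted estimate, which is proved in Section~\ref{Section::Est}. Section~\ref{Section::Space} lists the general facts about function spaces that we quote and makes the reduction to harmonic forms. Section~\ref{Section::Dil} treats harmonic forms, and Section~\ref{Section::Pf} concludes the proof.

We write $x\lesssim y$ for $x\le Cy$, where $C$ may depend on $\Omega$ and on the exponents under discussion, and $x\approx y$ when $x\lesssim y\lesssim x$. We set $\xi\cdot v:=\sum_l\xi_lv_l$ and $|u|_k:=\sum_{|\alpha|\le k}|D^\alpha u|$, where $D^\alpha$ runs over real partial derivatives. Operators on functions act on forms coefficientwise. A form is \emph{harmonic} if its coefficients are.

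\section{The Construction of a Weighted Homotopy Operator}\label{Section::Kernel}

After a translation and a dilation we may assume that $0\in\Omega$ and $\operatorname{diam}\Omega<1$. Define
\[
\delta(z):=1-\inf\{t>0:z\in t\Omega\},\qquad z\in\C^n.
\]
This function is concave, Lipschitz, and smooth away from $0$, and $-\delta$ is a defining function of $\Omega$. On $\Omega$ we have $\delta\le1$ and $\delta\approx\dist(\cdot,b\Omega)$. By homogeneity,
\begin{equation}\label{Eqn::Homog}
\delta\Big(\frac z{1+t}\Big)=\frac{\delta(z)+t}{1+t},\qquad z\in\C^n,\quad t\ge0.
\end{equation}

\begin{defn}\label{Defn::Type}
The (complex affine) \emph{$q$-type} $m_q$ of $\Omega$ is the supremum of the orders of vanishing at $w=0$ of the functions $V\ni w\mapsto\delta(a+w)$, taken over all $a\in b\Omega$ and all $q$-dimensional complex subspaces $V\subseteq\C^n$. Finite type means $m_1<\infty$.
\end{defn}
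Thus $m_1\ge\dots\ge m_{n-1}\ge2$ and $m_n=1$, so that $r_q>2n$ for every $q$. On convex domains $m_q$ agrees with the D'Angelo $q$-type \cite{McNeal92,Yu}.

For $a\in\Omega$ and $v\in\C^n$ put
\[
P_a:=\{\xi\in\C^n:\re\xi\cdot(z-a)\le1\text{ for all }z\in\Omega\},\qquad \|v\|_a:=\max_{\xi\in P_a}|\xi\cdot v|.
\]
The set $P_a$ is compact with non-empty interior, so $\|\cdot\|_a$ is a complex norm. By the separation theorem,
\begin{equation}\label{Eqn::Disc}
\|v\|_a<1\quad\Longleftrightarrow\quad a+\lambda v\in\Omega\ \text{ for all }\lambda\in\C\text{ with }|\lambda|\le1.
\end{equation}

\begin{lem}\label{Lem::Norm}
Let $a,z\in\Omega$.
\begin{enumerate}[(i)]
\item\label{Item::Slow} $\|v\|_a\le(1+\|z-a\|_a)\|v\|_z$ for all $v$. If $\|z-a\|_a\le\frac12$, then also $\|v\|_z\le2\|v\|_a$.
\item\label{Item::Basis} There are $\xi_1,\dots,\xi_n\in P_a$ such that $\max_i|\xi_i\cdot v|\le\|v\|_a\le n\max_i|\xi_i\cdot v|$ for all $v$.
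\end{enumerate}
\end{lem}
\begin{proof}
If $\xi\in P_a$ and $w\in\Omega$, then $\re\xi\cdot(w-z)\le1+\|z-a\|_a$. Hence $P_a\subseteq(1+\|z-a\|_a)P_z$, which is the first inequality. The second follows from \eqref{Eqn::Disc} and the triangle inequality for $\|\cdot\|_a$.

For \ref{Item::Basis}, choose $\xi_1,\dots,\xi_n\in P_a$ maximizing $|\det(\xi_1,\dots,\xi_n)|$, as in Auerbach's lemma. By Cramer's rule every $\xi\in P_a$ equals $\sum_ic_i\xi_i$ with $|c_i|\le1$.
\end{proof}

By \eqref{Eqn::Disc} and Lemma~\ref{Lem::Norm}~\ref{Item::Slow}, the norms $2\|\cdot\|_a$ form a slowly varying metric on $\Omega$. The Whitney-type partition of unity for such metrics \cite[Theorem~1.4.10]{Hormander} provides points $a_\nu\in\Omega$ and functions $0\le\chi_\nu\in C_c^\infty(\Omega)$, whose supports are locally finite and have bounded overlap, such that
\begin{equation}\label{Eqn::Partition}
\sum_\nu\chi_\nu=1\text{ on }\Omega,\qquad\supp\chi_\nu\subset\{\zeta:\|\zeta-a_\nu\|_{a_\nu}<\tfrac12\},\qquad|d\chi_\nu(\zeta)v|\lesssim\|v\|_\zeta .
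\end{equation}
In particular $\|\cdot\|_\zeta\approx\|\cdot\|_{a_\nu}$ for $\zeta\in\supp\chi_\nu$.

Let $\xi_{\nu1},\dots,\xi_{\nu n}\in P_{a_\nu}$ be given by Lemma~\ref{Lem::Norm}~\ref{Item::Basis}. For $z,\zeta\in\Omega$ set
\[
\lambda_{\nu i}(z,\zeta):=\chi_\nu(\zeta)\,\xi_{\nu i}\cdot(\zeta-z).
\]
Writing $\zeta-z=(\zeta-a_\nu)-(z-a_\nu)$, we see that $\re\lambda_{\nu i}\ge-\frac32$. On this half-plane the holomorphic function $G(\lambda):=\sqrt{2+\lambda}-\sqrt2$ satisfies, for some $c>0$,
\begin{equation}\label{Eqn::G}
G(0)=0,\qquad|G'(\lambda)|\le1,\qquad\re G(\lambda)\ge c|\lambda|^{1/2}-\sqrt2 .
\end{equation}
We define the weight $(g_0,\dots,g_n)$ on $\Omega\times\Omega$ by
\begin{equation}\label{Eqn::Weight}
\Phi:=\sum_{\nu,i}G(\lambda_{\nu i}),\qquad
\omega:=\frac1{2\pi\sqrt{-1}}\sum_{\nu,i}G'(\lambda_{\nu i})\,\dbar\chi_\nu(\zeta)\wedge(\xi_{\nu i}\cdot d\zeta),\qquad
g_k:=e^{-\Phi}\frac{\omega^k}{k!}.
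\end{equation}
Each $g_k$ is a smooth $(k,k)$-form in $\zeta$, holomorphic in $z$, and $g_0(z,z)=1$.

On $\Omega\times\Omega$ let $\dbar=\dbar_z+\dbar_\zeta$. Define
\[
b:=\frac{(\bar\zeta-\bar z)\cdot d\zeta}{2\pi\sqrt{-1}\,|\zeta-z|^2},\qquad\beta_j:=b\wedge(\dbar b)^{j-1},\qquad K:=\sum_{j=1}^ng_{n-j}\wedge\beta_j .
\]
Let $K_{q-1}$ be the part of $K$ of degree $q-1$ in $d\bar z$. For a $(0,q)$-form $f$ we set
\[
\Tc_qf(z):=\int_\Omega K_{q-1}(z,\cdot)\wedge f,\qquad1\le q\le n,\qquad\Tc_{n+1}:=0.
\]

The form $\beta_n$ is the Bochner--Martinelli kernel. Let $\Bc_q$ be the operator defined in the same way with $\beta_n$ in place of $K$ and $\C^n$ in place of $\Omega$. The Bochner--Martinelli--Koppelman formula (see \cite{Range,Andersson}) states that
\begin{equation}\label{Eqn::BMK}
F=\dbar\Bc_qF+\Bc_{q+1}\dbar F
\end{equation}
for compactly supported $(0,q)$-forms $F$ on $\C^n$, $q\ge1$. Since $\Bc_q$ is a convolution, $F$ may have distribution coefficients.

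\begin{lem}\label{Lem::Koppelman}
If $1\le q\le n$ and $f\in C_c^\infty(\Omega;\wedge^{0,q})$, then $f=\dbar\Tc_qf+\Tc_{q+1}\dbar f$ in $\Omega$.
\end{lem}
\begin{proof}
Let $\iota$ be contraction with $2\pi\sqrt{-1}\sum_l(\zeta_l-z_l)\partial/\partial\zeta_l$. It anticommutes with $\dbar$. From $\dbar\lambda_{\nu i}=\xi_{\nu i}\cdot(\zeta-z)\,\dbar\chi_\nu$ we get $\iota\omega=-\dbar\Phi$ and $\dbar\omega=0$. Hence $\dbar g_k=\iota g_{k+1}$. Off the diagonal we have $\iota\beta_1=1$ and $\dbar\beta_j=\iota\beta_{j+1}$, with $\beta_{n+1}=0$. Therefore, off the diagonal,
\[
\dbar K=\sum_{j=1}^n\iota(g_{n-j+1}\wedge\beta_j)-g_n=-g_n,
\]
because $g_{n-j+1}\wedge\beta_j$ has degree $n+1$ in $d\zeta$ and so vanishes.

The difference $K-\beta_n$ is locally $O(|\zeta-z|^{2-2n})$. By Stokes' theorem, the identity $\dbar(K-\beta_n)=-g_n$ thus holds across the diagonal in the sense of currents. Wedging with $f(\zeta)$ and integrating in $\zeta$ gives
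\[
\dbar(\Tc_q-\Bc_q)f+(\Tc_{q+1}-\Bc_{q+1})\dbar f=-\int_\Omega g_n\wedge f.
\]
The right side is zero, since $g_n$ has full degree in $d\bar\zeta$ and $q\ge1$. Now apply \eqref{Eqn::BMK}.
\end{proof}

To handle parts \ref{Item::Sob} and \ref{Item::Lp} of Theorem~\ref{Thm::Main} together, we call a triple $(p,\tilde p,\gamma)$ \emph{$q$-admissible} if
\[
1\le p=\tilde p\le\infty,\quad\gamma=\frac1{m_q},\qquad\text{or}\qquad1\le p\le r_q,\quad\frac1{\tilde p}=\frac1p-\frac1{r_q},\quad\gamma=0.
\]

\begin{thm}[Weighted estimate for $\Tc_q$]\label{Thm::Wei}
There is an $N_0\ge1$ such that for all $N\ge N_0$, all $1\le q\le n$ and all $q$-admissible $(p,\tilde p,\gamma)$,
\[
\|\delta^{N-\gamma}\Tc_qf\|_{L^{\tilde p}(\Omega)}\lesssim\|\delta^Nf\|_{L^p(\Omega)}.
\]
\end{thm}
The proof occupies Section~\ref{Section::Est}.

\begin{cor}\label{Cor::Koppelman}
Lemma~\ref{Lem::Koppelman} holds, in the sense of distributions, for all $f\in C^\infty(\overline\Omega;\wedge^{0,q})$.
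\end{cor}
\begin{proof}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. Apply the lemma to $f_\eps:=\chi(\delta/\eps)f$. As $\eps\to0$, both $\delta^{N_0}(f_\eps-f)$ and $\delta^{N_0}\dbar(f_\eps-f)$ tend to $0$ in $L^1(\Omega)$. Theorem~\ref{Thm::Wei} with $p=1$ lets us pass to the limit.
\end{proof}

\section{Estimates via Inscribed Balls}\label{Section::Est}

For $a\in\Omega$ and $1\le l\le n$ define
\[
\sigma_l(a):=\max_{\dim_\C V=l}\ \min_{0\ne v\in V}\frac{|v|}{\|v\|_a}.
\]
By \eqref{Eqn::Disc}, this is the largest radius of an $l$-dimensional complex Euclidean ball centered at $a$ and contained in $\Omega$. Thus $1>\sigma_1(a)\ge\dots\ge\sigma_n(a)=\dist(a,b\Omega)$.

Lemma~\ref{Lem::Norm}~\ref{Item::Basis} shows that $\|v\|_a$ is comparable to the Hermitian norm $(\sum_i|\xi_i\cdot v|^2)^{1/2}$. Diagonalizing the latter and using the min-max principle, we find unitary coordinates, depending on $a$, in which
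\begin{equation}\label{Eqn::Diag}
\|v\|_a\approx\max_l\frac{|v_l|}{\sigma_l(a)}.
\end{equation}
If $\|w\|_a\le1$, then $\delta(a\pm w)\ge0$, while $\delta(a+w)+\delta(a-w)\le2\delta(a)$ by concavity. Hence
\begin{equation}\label{Eqn::Osc}
|\delta(a+w)-\delta(a)|\le\delta(a)\qquad\text{whenever }\|w\|_a\le1.
\end{equation}

\begin{lem}\label{Lem::Radii}
For $a\in\Omega$ and $1\le q,j\le n$ we have $\sigma_q(a)\lesssim\delta(a)^{1/m_q}$ and $\prod_{l>j}\sigma_l(a)^2\gtrsim\delta(a)^{n-j+1}$.
\end{lem}
\begin{proof}
We may assume that $\delta(a)$ is small. By Definition~\ref{Defn::Type} and the compactness of $b\Omega$ and of the Grassmannian, for every $q$-dimensional $V$ some derivative of $\delta(a+\cdot)|_V$ at $0$, of order between $1$ and $m_q$, has size $\gtrsim1$. All norms on the polynomials of degree at most $m_q$ are equivalent. So Taylor's formula gives
\[
\sup_{w\in V,\,|w|\le r}|\delta(a+w)-\delta(a)|\ge cr^{m_q}-Cr^{m_q+1}\gtrsim r^{m_q},\qquad0<r\le\rho,
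\]
with $\rho>0$ independent of $a$ and $V$. Take $V$ realizing $\sigma_q(a)$, and $r=\min(\rho,\sigma_q(a))\approx\sigma_q(a)$. Then \eqref{Eqn::Osc} gives the first bound.

The second bound is trivial for $j=n$, so let $j<n$. As $b\Omega$ is smooth, $a$ lies in a ball of fixed radius contained in $\Omega$, at distance $\sigma_n(a)\approx\delta(a)$ from its boundary sphere. The real hyperplane through $a$ orthogonal to the radius meets this ball in a ball centered at $a$ of radius $\approx\delta(a)^{1/2}$. That hyperplane contains a complex hyperplane through $a$. Hence $\sigma_l(a)\gtrsim\delta(a)^{1/2}$ for $l\le n-1$, and the bound follows.
\end{proof}

For the rest of this section write, for $z,\zeta\in\Omega$,
\[
R:=1+\|z-\zeta\|_\zeta,\qquad\Lambda:=R\Big(1+\frac{\delta(\zeta)}{\delta(z)}\Big).
\]

\begin{lem}\label{Lem::Compare}
We have $\sigma_l(z)\le R\,\sigma_l(\zeta)$ for all $l$, and $\|v\|_z\lesssim\Lambda^{m_1}\|v\|_\zeta$ for all $v$.
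\end{lem}
\begin{proof}
The first statement is immediate from Lemma~\ref{Lem::Norm}~\ref{Item::Slow}. Put $m=m_1$. We claim that
\begin{equation}\label{Eqn::Doubling}
|\delta(\zeta+w)|\lesssim\delta(\zeta)(1+\|w\|_\zeta)^m,\qquad w\in\C^n.
\end{equation}
If $\delta(\zeta)\ge\frac12$, this holds because $\delta$ is Lipschitz and $|w|\le\|w\|_\zeta$. Otherwise let $Q$ be the Taylor polynomial of degree $m-1$ of $\delta(\zeta+\cdot)$ at $0$. Then
\[
|\delta(\zeta+w)-Q(w)|\lesssim|w|^m\le\sigma_1(\zeta)^m\|w\|_\zeta^m\lesssim\delta(\zeta)\|w\|_\zeta^m,\qquad w\in\C^n.
\]
The first inequality is Taylor's theorem for small $|w|$ and is trivial for $|w|\gtrsim1$. The last is Lemma~\ref{Lem::Radii}. With \eqref{Eqn::Osc} we get $|Q(w)|\lesssim\delta(\zeta)$ for $\|w\|_\zeta\le1$. On each real line through $0$, $Q$ is a polynomial of degree less than $m$. Hence $|Q(w)|\lesssim\delta(\zeta)(1+\|w\|_\zeta)^{m-1}$ for all $w$, and \eqref{Eqn::Doubling} follows.

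Now let $\|v\|_\zeta\le1$ and $|\lambda|\le1$. By \eqref{Eqn::Doubling}, $\delta(z+\lambda v)\ge-CR^m\delta(\zeta)$. By concavity,
\[
\delta(z+\theta\lambda v)\ge(1-\theta)\delta(z)-\theta CR^m\delta(\zeta)>0\qquad\text{for }0\le\theta<\Big(1+CR^m\frac{\delta(\zeta)}{\delta(z)}\Big)^{-1}.
\]
By \eqref{Eqn::Disc}, this means that $\|v\|_z\le1+CR^m\delta(\zeta)/\delta(z)\lesssim\Lambda^m$.
\end{proof}

Fix $q$. For $a\in\Omega$ and $0\neq w\in\C^n$ put
\[
A_a(w):=\sum_{j=q}^n|w|^{1-2j}\prod_{l>j}\sigma_l(a)^{-2},\qquad\Gamma_a(w):=(1+\|w\|_a)^{-3n}A_a(w).
\]

\begin{lem}\label{Lem::Point}
There is a $c>0$ such that $|K_{q-1}(z,\zeta)|\lesssim e^{-c\sqrt R}A_\zeta(z-\zeta)$.
\end{lem}
\begin{proof}
Fix $\zeta$. By bounded overlap, the sums in \eqref{Eqn::Weight} have boundedly many non-zero terms, and $\chi_\nu(\zeta)\gtrsim1$ for some $\nu$. For this $\nu$, Lemma~\ref{Lem::Norm} gives $\max_i|\lambda_{\nu i}|\gtrsim\|z-\zeta\|_\zeta$. Thus \eqref{Eqn::G} yields $|e^{-\Phi}|\lesssim e^{-c\sqrt R}$.

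Use the coordinates \eqref{Eqn::Diag} at $\zeta$. If $\zeta\in\supp\chi_\nu$, then $|d\chi_\nu(\zeta)v|+|\xi_{\nu i}\cdot v|\lesssim\|v\|_\zeta$. So the coefficient of $d\bar\zeta_k\wedge d\zeta_l$ in $\omega$ is $O(\sigma_k(\zeta)^{-1}\sigma_l(\zeta)^{-1})$. No differential is repeated in a wedge product, and the $\sigma_l$ decrease with $l$. Therefore $|\omega^{n-j}|\lesssim\prod_{l>j}\sigma_l(\zeta)^{-2}$.

Finally, $|\beta_j|\lesssim|\zeta-z|^{1-2j}$, and $g_{n-j}\wedge\beta_j$ has degree at most $j-1$ in $d\bar z$. So only the terms with $j\ge q$ contribute to $K_{q-1}$.
\end{proof}

\begin{lem}\label{Lem::Model}
Uniformly in $a\in\Omega$, we have $\|\Gamma_a\|_{L^1(\C^n)}\lesssim\delta(a)^{1/m_q}$ and $\|\Gamma_a\|_{L^{r_q/(r_q-1)}(\C^n)}\lesssim1$.
\end{lem}
\begin{proof}
Write $\sigma_l=\sigma_l(a)$ and use the coordinates \eqref{Eqn::Diag}. With $w'=(w_1,\dots,w_j)$, the $j$-th term of $\Gamma_a$ is at most a constant times
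\[
|w'|^{1-2j}\Big(1+\frac{|w_j|}{\sigma_j}\Big)^{-3}\prod_{l>j}\sigma_l^{-2}\Big(1+\frac{|w_l|}{\sigma_l}\Big)^{-3}.
\]
Let $1\le t<\frac{2n}{2n-1}$ and integrate the $t$-th power. Integration in $w_1,\dots,w_{j-1}$ turns $|w'|^{t(1-2j)}$ into $C|w_j|^{2j-2-t(2j-1)}$, and this exponent lies in $(-2,-1]$. The remaining integrals are over $\C$ and converge. By scaling, the result is a constant times
\[
I_j(t):=\sigma_j^{2j-t(2j-1)}\prod_{l>j}\sigma_l^{2-2t}.
\]
By Lemma~\ref{Lem::Radii}, $I_j(1)=\sigma_j\le\sigma_q\lesssim\delta(a)^{1/m_q}$. Since $r_q>2n$, we may also take $t=r_q/(r_q-1)$. The same lemma then gives
\[
I_j(t)^{r_q-1}=\sigma_j^{r_q-2j}\prod_{l>j}\sigma_l^{-2}\lesssim\delta(a)^{\frac{r_q-2j}{m_q}-(n-j+1)}=\delta(a)^{(j-q)(1-\frac2{m_q})}\le1.
\]
In the last step, either $m_q\ge2$ or $j=q=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Wei}]
We must show that the kernel $\widetilde K(z,\zeta):=\delta(z)^{N-\gamma}|K_{q-1}(z,\zeta)|\delta(\zeta)^{-N}$ maps $L^p$ to $L^{\tilde p}$. Lemma~\ref{Lem::Compare} with $l=n$ gives $\delta(z)\lesssim R\,\delta(\zeta)$. Hence
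\[
\frac{\delta(z)}{\delta(\zeta)}\,\Lambda=R\Big(1+\frac{\delta(z)}{\delta(\zeta)}\Big)\lesssim R^2.
\]
Since $R^{2N}e^{-c\sqrt R}\lesssim1$, Lemma~\ref{Lem::Point} shows that
\[
\widetilde K(z,\zeta)\lesssim\Lambda^{-N}\delta(z)^{-\gamma}A_\zeta(z-\zeta).
\]
By the definition of $\Lambda$ and Lemma~\ref{Lem::Compare},
\[
\delta(z)^{-\gamma}\le\Lambda\,\delta(\zeta)^{-\gamma},\qquad1+\|z-\zeta\|_\zeta\le\Lambda,\qquad A_\zeta\le\Lambda^{2n}A_z,\qquad1+\|z-\zeta\|_z\lesssim\Lambda^{m_1+1}.
\]
Consequently, for $N\ge N_0:=2n+3n(m_1+1)$, we have both
\[
\widetilde K(z,\zeta)\lesssim\delta(\zeta)^{-\gamma}\Gamma_\zeta(z-\zeta)\qquad\text{and}\qquad\widetilde K(z,\zeta)\lesssim\delta(z)^{-\gamma}\Gamma_z(z-\zeta).
\]
Take $t=1$ if $\gamma=1/m_q$, and $t=r_q/(r_q-1)$ if $\gamma=0$. Lemma~\ref{Lem::Model} gives
\[
\sup_{\zeta\in\Omega}\|\widetilde K(\cdot,\zeta)\|_{L^t(\Omega)}+\sup_{z\in\Omega}\|\widetilde K(z,\cdot)\|_{L^t(\Omega)}<\infty.
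\]
By Schur's test \cite[Appendix~B]{Range}, such a kernel maps $L^p$ to $L^{\tilde p}$ when $1/\tilde p=1/p+1/t-1$.
\end{proof}

\section{Function Spaces and Reduction to Harmonic Forms}\label{Section::Space}

We write $\Bs^s_{pr}$ and $\Fs^s_{pr}$ for the Besov and Triebel--Lizorkin spaces \cite{Triebel83}. Set
\[
\Xs^{s,p}:=H^{s,p}=\Fs^s_{p2}\quad(1<p<\infty),\qquad\Xs^{s,\infty}:=\Co^s=\Bs^s_{\infty\infty}.
\]
The spaces on $\Omega$ carry the quotient norms. Since compactly supported distributions have finite order, $\Ss'(\Omega)=\bigcup_s\Co^s(\Omega)$.

We quote the following general facts, in which $s\in\R$ and $1<p\le\infty$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F::Ext} There is a linear extension operator $\Ec:\Ss'(\Omega)\to\Ss'(\C^n)$ that is bounded from $\Xs^{s,p}(\Omega)$ to $\Xs^{s,p}(\C^n)$ for all $s$ and $p$ \cite[Theorem~4.1]{Rychkov}. Multiplying by a cutoff, we may assume that every $\Ec f$ is supported in one fixed ball.
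\item\label{F::Der} $\|v\|_{\Xs^{s,p}(\Omega)}\approx\sum_{|\alpha|\le k}\|D^\alpha v\|_{\Xs^{s-k,p}(\Omega)}$ for $v\in\Xs^{s,p}(\Omega)$ and integers $k\ge0$ (\cite[Theorem~3.3.5]{Triebel83}, \cite[Theorem~1.1]{SY24}).
\item\label{F::Means} Let $\varphi\in C_c^\infty(\C^n)$ have integral $1$, and put $\varphi_j:=2^{2nj}\varphi(2^j\cdot)$. If $s<0$, then $\|\sup_{j\ge0}2^{js}|\varphi_j*F|\|_{L^p}\lesssim\|F\|_{\Xs^{s,p}(\C^n)}$. This is the characterization by local means \cite[Proposition~1.2]{Rychkov}, applied to the telescoping sum for $\varphi_j$.
\item\label{F::Diff} Let $s<0$ and $1/p+1/p'=1$. Then $\Xs^{s,p}(\C^n)$ is the dual of $Y:=H^{-s,p'}(\C^n)$ if $p<\infty$, and of $Y:=\Bs^{-s}_{11}(\C^n)$ if $p=\infty$ \cite[Section~2.11.2]{Triebel83}. Let $\Delta_h^L$ be the forward difference of integer order $L>-s$. The characterization by ball means of differences \cite[Section~3.5.3]{Triebel92} gives
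\[
\Big\|\sup_{0<r<1}r^{s-2n}\int_{|h|<r}|\Delta_h^L\phi|\,dh\Big\|_{L^{p'}}\lesssim\|\phi\|_{\Fs^{-s}_{p'\infty}}\lesssim\|\phi\|_Y.
\]
\end{enumerate}

The next lemma is of classical Hardy--Littlewood type; compare \cite{JK} and \cite[Proposition~5.3]{Yao}. We include its short proof.

\begin{lem}\label{Lem::HL}
Let $1<p\le\infty$ and $s\in\R$, and let $k\ge0$ be an integer with $k>s$.
\begin{enumerate}[(i)]
\item\label{Item::HL1} If $u\in\Xs^{s,p}(\Omega)$ is harmonic, then $\|\delta^{k-s}|u|_k\|_{L^p(\Omega)}\lesssim\|u\|_{\Xs^{s,p}(\Omega)}$.
\item\label{Item::HL2} If $v\in C^\infty(\Omega)$ and $\delta^{k-s}|v|_k\in L^p(\Omega)$, then $v\in\Xs^{s,p}(\Omega)$ and $\|v\|_{\Xs^{s,p}(\Omega)}\lesssim\|\delta^{k-s}|v|_k\|_{L^p(\Omega)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $k=0$, so that $s<0$. Let $z\in\Omega$ and $d=\dist(z,b\Omega)$.

For \ref{Item::HL1}, let $F$ be any extension of $u$, and take $\varphi$ in \ref{F::Means} radial and supported in the unit ball. If $2^{-j}<d\le2^{1-j}$, then $u(z)=\varphi_j*F(z)$. So $\delta(z)^{-s}|u(z)|\lesssim\sup_j2^{js}|\varphi_j*F(z)|$, and \ref{F::Means} applies.

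For \ref{Item::HL2}, let $\phi\in C_c^\infty(\Omega)$. Use the supporting hyperplane at a boundary point nearest to $z$. It shows that a fixed proportion of the vectors $h$ with $|h|<2d$ satisfy $z+h,\dots,z+Lh\notin\Omega$. For these $h$ we have $|\phi(z)|=|\Delta_h^L\phi(z)|$. Averaging in $h$ and using \ref{F::Diff}, we obtain Hardy's inequality $\|\delta^s\phi\|_{L^{p'}(\Omega)}\lesssim\|\phi\|_Y$. Hence $|\int v\phi|\lesssim\|\delta^{-s}v\|_{L^p(\Omega)}\|\phi\|_Y$. The Hahn--Banach theorem now extends $v$ to an element of $Y'=\Xs^{s,p}(\C^n)$ with the required bound.

For general $k$, apply these two results with $s-k$ in place of $s$ to the derivatives of order at most $k$, and use \ref{F::Der}. In \ref{Item::HL2} we do this for $v(\lambda\,\cdot)\in C^\infty(\overline\Omega)$ with $\frac12<\lambda<1$. The bounds are uniform because $\delta(z)\le\delta(\lambda z)$. We then let $\lambda\to1$, using the weak-$*$ compactness of balls in $\Xs^{s,p}(\C^n)$.
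\end{proof}

For $f\in\Ss'(\Omega;\wedge^{0,q})$ and $1\le q\le n$ define
\begin{equation}\label{Eqn::DefR}
\Gc_qf:=(\Bc_q\Ec f)|_\Omega,\qquad\Rc_qf:=f-\dbar\Gc_qf-\Gc_{q+1}\dbar f,
\end{equation}
with $\Gc_{n+1}=\Rc_{n+1}=0$.

\begin{prop}\label{Prop::Harm}
For all $s\in\R$ and $1<p\le\infty$, the maps $\Gc_q:\Xs^{s,p}(\Omega)\to\Xs^{s+1,p}(\Omega)$ and $\Rc_q:\Xs^{s,p}(\Omega)\to\Xs^{s,p}(\Omega)$ are bounded. Moreover $\Rc_qf$ is harmonic and $\dbar\Rc_qf=\Rc_{q+1}\dbar f$.
\end{prop}
\begin{proof}
The coefficients of the kernel of $\Bc_q$ are linear combinations of first derivatives of the fundamental solution of the Laplacian. So the bound for $\Gc_q$ follows from \ref{F::Ext} and interior elliptic regularity. The bound for $\Rc_q$ then follows from \eqref{Eqn::DefR}.

By \eqref{Eqn::BMK}, $\Rc_qf$ is the restriction to $\Omega$ of $\Bc_{q+1}(\dbar\Ec f-\Ec\dbar f)$. This is harmonic in $\Omega$ because $\dbar\Ec f-\Ec\dbar f$ vanishes there. Lastly, $\dbar\Rc_qf$ and $\Rc_{q+1}\dbar f$ both equal $\dbar f-\dbar\Gc_{q+1}\dbar f$.
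\end{proof}

\section{A Littlewood--Paley Decomposition by Dilations}\label{Section::Dil}

It remains to find a homotopy formula on harmonic forms.

\begin{prop}\label{Prop::Lift}
For $1\le q\le n$ there is a linear map $\Sc_q$ from the harmonic forms in $\Ss'(\Omega;\wedge^{0,q})$ to $C^\infty(\Omega;\wedge^{0,q-1})$ such that
\[
u=\dbar\Sc_qu+\Sc_{q+1}\dbar u\qquad(\Sc_{n+1}:=0).
\]
For every $s\in\R$ and every $q$-admissible $(p,\tilde p,\gamma)$, there are non-negative integers $k>s$ and $l>s+\gamma$ such that
\begin{equation}\label{Eqn::Lift}
\big\|\delta^{l-s-\gamma}|\Sc_qu|_l\big\|_{L^{\tilde p}(\Omega)}\lesssim\big\|\delta^{k-s}|u|_k\big\|_{L^p(\Omega)}.
\end{equation}
\end{prop}

We first describe the decomposition. By \cite[Chapter~VI, \S3.2, Lemma~1]{Stein}, there is a continuous rapidly decreasing function $\psi$ on $[1,\infty)$ with $\int\psi=1$ and $\int t^k\psi(t)\,dt=0$ for all integers $k\ge1$. We extend $\psi$ by zero.

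Let $u$ be a harmonic $(0,q)$-form on $\Omega$. For $\tau\ge0$ let $u^\tau$ be its pullback under $z\mapsto z/(1+\tau)$, which is harmonic on $(1+\tau)\Omega$. With $\eps_j:=2^{-j}$, put
\[
u_0:=\int_1^\infty\psi(t)\,u^t\,dt,\qquad u_j:=\int_1^\infty\psi(t)\big(u^{\eps_jt}-u^{\eps_{j-1}t}\big)dt\quad(j\ge1).
\]
Then $u_j$ is harmonic on $(1+\eps_j)\Omega$, and $(\dbar u)_j=\dbar u_j$ because dilations are holomorphic. The partial sums $\sum_{j\le J}u_j=\int\psi(t)u^{\eps_Jt}dt$ converge to $u$ locally uniformly in $\Omega$.

We also set
\[
\delta_j:=\delta+\frac{\eps_j}2,\qquad\Omega_j:=\Big(1+\frac{\eps_j}2\Big)\Omega=\{\delta_j>0\},\qquad\kappa_j:=\min\Big(\frac\delta{\eps_j},\frac{\eps_j}\delta\Big)\ \text{ on }\Omega.
\]
Note that $\kappa_j\le1$ and $\sum_j\kappa_j\le4$.

\begin{lem}\label{Lem::Pieces}
Let $s\in\R$, $N\ge0$ and $1\le p\le\infty$. Let $k\ge\max(0,N+s+1)$ be an integer, and put $W:=\delta^{k-s}|u|_k$. Then, uniformly in $j$,
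\[
\|\delta_j^Nu_j\|_{L^p(\Omega_j)}\lesssim\eps_j^{N+s}\|\kappa_jW\|_{L^p(\Omega)}.
\]
\end{lem}
\begin{proof}
Write $\eps=\eps_j$. For $j\ge1$ we have $u_j=\int_1^\infty\eta(t)u^{\eps t}dt$, where $\eta(t):=\psi(t)-\frac12\psi(t/2)$. All moments of $\eta$ vanish, including $\int\eta$. Hence the successive primitives of $\eta$ that vanish for $t\le1$ are rapidly decreasing. We integrate by parts $k$ times and use $|\partial_\tau^ku^\tau(z)|\lesssim|u|_k(z/(1+\tau))$. This gives
\begin{equation}\label{Eqn::Piece}
|u_j(z)|\lesssim\eps^k\int_1^\infty\theta(t)\,|u|_k\Big(\frac z{1+\eps t}\Big)dt,\qquad z\in\Omega_j,
\end{equation}
with a rapidly decreasing $\theta\ge0$ independent of $j$. For $j=0$, \eqref{Eqn::Piece} holds with $\theta=|\psi|$.

Let $z\in\Omega_j$, $t\ge1$ and $y=z/(1+\eps t)$. We have $\delta(z)>-\eps/2$ and $1+\eps t\le2t$. So \eqref{Eqn::Homog} gives $\delta(y)\ge\eps/4$ and $\delta_j(z)\le2t\,\delta(y)$. Since $k-N-s\ge1$,
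\[
\eps^k\delta_j(z)^N|u|_k(y)\le(2t)^N\eps^{N+s}\Big(\frac\eps{\delta(y)}\Big)^{k-N-s}W(y)\lesssim t^N\eps^{N+s}\kappa_j(y)W(y).
\]
Insert this into \eqref{Eqn::Piece} and apply Minkowski's inequality. The change of variables from $z$ to $y$ costs at most $(2t)^{2n}$, and $\theta$ absorbs every power of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop::Lift}]
Let $\Tc_{q,j}$ be the operator on $\Omega_j$ obtained by conjugating $\Tc_q$ with the pullback under the dilation $\Omega\to\Omega_j$. The dilation factors lie in $[1,\frac32]$. By \eqref{Eqn::Homog}, Theorem~\ref{Thm::Wei} therefore holds for $(\Tc_{q,j},\Omega_j,\delta_j)$, with constants independent of $j$. Corollary~\ref{Cor::Koppelman} applies on $\Omega_j$ to $u_j$, which is smooth on $\overline{\Omega_j}$.

Choose $c>0$ so that $|\delta(z+w)-\delta(z)|\le|w|/(4c)$ for all $z,w$. Then
\begin{equation}\label{Eqn::Room}
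z+w\in\Omega_j\quad\text{and}\quad\delta_j(z+w)\approx\delta(z)+\eps_j\qquad\text{for }z\in\Omega,\ |w|\le c\eps_j.
\end{equation}
Fix a radial $\varphi\in C_c^\infty(\{|w|<c\})$ with integral $1$, and let $M_j$ be convolution with $\eps_j^{-2n}\varphi(\cdot/\eps_j)$. On $\Omega$ define
\[
v_j:=M_j\Tc_{q,j}u_j,\qquad\Sc_qu:=\sum_{j=0}^\infty v_j .
\]
The operator $M_j$ commutes with $\dbar$, and $M_ju_j=u_j$ on $\Omega$ by the mean value property. Applying $M_j$ to the homotopy formula for $u_j$, we get
\begin{equation}\label{Eqn::HomoPiece}
u_j=\dbar M_j\Tc_{q,j}u_j+M_j\Tc_{q+1,j}(\dbar u)_j\qquad\text{on }\Omega.
\end{equation}

Now fix $s$ and a $q$-admissible triple. Choose non-negative integers $l,N,k$, in this order, with
\[
l\ge s+2,\qquad N\ge\max(N_0,\,l-s+1),\qquad k\ge N+s+1.
\]
Put $W:=\delta^{k-s}|u|_k$ and $F_j:=\eps_j^{l-s-N}(\delta+\eps_j)^{N-\gamma}|v_j|_l$. Each derivative of the mollifier costs a factor $\eps_j^{-1}$. So \eqref{Eqn::Room}, Theorem~\ref{Thm::Wei} and Lemma~\ref{Lem::Pieces} give, in turn,
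\begin{equation}\label{Eqn::Fj}
\|F_j\|_{L^{\tilde p}(\Omega)}\lesssim\eps_j^{-s-N}\|\delta_j^{N-\gamma}\Tc_{q,j}u_j\|_{L^{\tilde p}(\Omega_j)}\lesssim\eps_j^{-s-N}\|\delta_j^Nu_j\|_{L^p(\Omega_j)}\lesssim\|\kappa_jW\|_{L^p(\Omega)}.
\end{equation}
Since $1\le l-s-\gamma\le N-\gamma-1$, we have $x^{l-s-\gamma}\le\min(x,x^{-1})(1+x)^{N-\gamma}$ for all $x>0$. Taking $x=\delta/\eps_j$ yields
\begin{equation}\label{Eqn::vj}
\delta^{l-s-\gamma}|v_j|_l\le\kappa_jF_j .
\end{equation}
We now use H\"older's inequality in $j$, the bound $\sum_j\kappa_j\le4$, \eqref{Eqn::Fj}, and $p\le\tilde p$:
\begin{equation}\label{Eqn::Sum}
\Big\|\delta^{l-s-\gamma}\sum_j|v_j|_l\Big\|_{L^{\tilde p}(\Omega)}\lesssim\big\|\big(\|F_j\|_{L^{\tilde p}(\Omega)}\big)_j\big\|_{\ell^{\tilde p}}\lesssim\big\|\big(\|\kappa_jW\|_{L^p(\Omega)}\big)_j\big\|_{\ell^p}\lesssim\|W\|_{L^p(\Omega)}.
\end{equation}

It remains to check convergence. A harmonic $u\in\Ss'(\Omega)$ lies in some $\Co^s(\Omega)$. For this $s$ and every $k$ as above, $W$ is bounded by Lemma~\ref{Lem::HL}~\ref{Item::HL1}. Then \eqref{Eqn::Fj} and \eqref{Eqn::vj} with $p=\tilde p=\infty$ show that $|v_j|_l=O(\eps_j)$ locally uniformly in $\Omega$, for every large $l$. So the series for $\Sc_qu$ converges in $C^\infty(\Omega)$, and \eqref{Eqn::Sum} proves \eqref{Eqn::Lift}. The same applies to $\dbar u$, and summing \eqref{Eqn::HomoPiece} over $j$ gives the homotopy formula.
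\end{proof}

\section{Proof of the Theorem}\label{Section::Pf}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}]
Define $\Hc_q:=\Gc_q+\Sc_q\Rc_q$, which is the operator \eqref{Eqn::Intro}. Its definition involves neither $s$ nor $p$.

Let $s\in\R$, and let $(p,\tilde p,\gamma)$ be $q$-admissible with $p>1$. Take $k$ and $l$ from Proposition~\ref{Prop::Lift}. We apply Lemma~\ref{Lem::HL}~\ref{Item::HL2}, then \eqref{Eqn::Lift}, and then Lemma~\ref{Lem::HL}~\ref{Item::HL1} together with Proposition~\ref{Prop::Harm}:
\[
\|\Sc_q\Rc_qf\|_{\Xs^{s+\gamma,\tilde p}(\Omega)}
\lesssim\big\|\delta^{l-s-\gamma}|\Sc_q\Rc_qf|_l\big\|_{L^{\tilde p}(\Omega)}
\lesssim\big\|\delta^{k-s}|\Rc_qf|_k\big\|_{L^p(\Omega)}
\lesssim\|f\|_{\Xs^{s,p}(\Omega)}.
\]
The operator $\Gc_q$ maps $\Xs^{s,p}(\Omega)$ into $\Xs^{s+1,p}(\Omega)$. The latter embeds into $\Xs^{s+\gamma,\tilde p}(\Omega)$. For the first kind of triple this holds because $1/m_q\le1$. For the second it is the Sobolev embedding, because $r_q>2n$. This proves \ref{Item::Sob} and \ref{Item::Lp}. Since $\Ss'(\Omega)=\bigcup_s\Co^s(\Omega)$, it also shows that $\Hc_q$ maps $\Ss'(\Omega)$ into itself.

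Finally, let $f\in\Ss'(\Omega;\wedge^{0,q})$. By \eqref{Eqn::DefR} and Propositions~\ref{Prop::Harm} and \ref{Prop::Lift},
\[
\dbar\Hc_qf+\Hc_{q+1}\dbar f=(f-\Rc_qf)+\dbar\Sc_q\Rc_qf+\Sc_{q+1}\dbar\Rc_qf=f,
\]
which is \ref{Item::Homo}.
\end{proof}

\begin{rem}
The estimate \eqref{Eqn::Lift} includes $p=1$, and the proof of Lemma~\ref{Lem::HL}~\ref{Item::HL1} applies equally to $\Fs^s_{p\infty}$ for $1\le p\le\infty$. If Lemma~\ref{Lem::HL}~\ref{Item::HL2} is replaced by the sharper embedding into $\Fs^s_{p\eps}$ from \cite[Proposition~5.3]{Yao}, the argument above also gives the Triebel--Lizorkin refinement \cite[Theorem~1.2]{Yao} for our operators. We do not reprove that embedding, and Theorem~\ref{Thm::Main} does not depend on it.
\end{rem}

\end{document}
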